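\documentclass{article}
\usepackage{amssymb,amsmath}

\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\DD{{\mathbb D}}
\def\SL{{\rm SL}}
\def\ov{\overline}
\def\phi{\varphi}
\def\le{\leqslant}
\def\ge{\geqslant}

\begin{document}

\begin{center}
{\large\bf Action of the overalgebra $sl_2\oplus sl_2$\\
and binary quadratic forms}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

A Plancherel formula for the restriction of a unitary representation
from a group $G$ to a subgroup $H$ describes the action of $H$ only.
Neretin \cite{Ner} asked whether the whole Lie algebra of $G$, the
{\it overalgebra}, can be written explicitly in the spectral variables.
He did this for the tensor product of a highest weight representation
of $\SL(2,\R)$ and its conjugate. The operators he found (Theorem 2
below) have order two in a variable $\phi$ on the circle and shift the
spectral parameter $s$ by $\pm i$.

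Three groups of earlier works are relevant here.

\smallskip

1. {\it The original proof.} The formulas were discovered with the help
of the index hypergeometric transform \cite{Nerindex}. The proof in
\cite{Ner} continues the Plancherel transform in $s$ by estimating the
Taylor coefficients of its kernel. It then moves each operator onto the
kernel and arrives at an identity between rational functions. This
identity is left to MAPLE, with an outline of a check by collecting
coefficients. One of the three nontrivial generators is treated, and
the other two are left to the reader.

\smallskip

2. {\it Other restriction problems.} Molchanov found the action of the
overalgebra for hyperboloids and Lobachevsky spaces \cite{Mol1},
\cite{Mol2}, and for tensor products of finite-dimensional
representations of $\SL(2,\R)$ \cite{Mol3}. Neretin obtained analogous
formulas for the Fourier transform on the Lobachevsky plane
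\cite{NerLob}; see also the survey \cite{NerAfter} and the recent paper
\cite{NerSph}. As in \cite{Ner}, the arguments of \cite{Mol3} and
\cite{NerLob} rest on differential-difference relations for a kernel.

\smallskip

3. {\it Homogeneous functions.} The realization of the principal series
in homogeneous functions on the plane is classical \cite{GGV}.
Multiplication by homogeneous coordinates and differentiation in them
are standard ways to change the parameter of a representation. They
are among the weight-shifting operators of \cite{KKS}, where such
operators are applied to invariant three-point kernels.

\smallskip

{\sc Question.} Can the formulas of \cite{Ner} be proved without
verifying a long rational identity?

\smallskip

We show that they can. We keep the reduction to the kernel from
\cite{Ner} and use the classical realization on the plane. There the
three operators become a single expression, linear in a binary
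quadratic form $p$, and the kernel becomes a monomial in two linear
forms $l$, $m$. The idea of this note is to test the expression on the
basis $p=l^2$, $lm$, $m^2$, which depends on the point where the kernel
is evaluated. It then remains to differentiate a monomial, and the
theorem reduces to two linear equations for its two coefficients.
A dilation replaces the estimates of the kernel.

The proof covers all three generators, for the same parameters and the
same functions as in \cite{Ner}, and uses no result of the papers
above. Two misprints in the statement in \cite{Ner} are corrected;
see Section 5.

\medskip

{\bf 1. Tensor product.}
Fix $\alpha>1$. On the unit disk $\DD$ consider the probability measure
$$
d\mu(z)=\frac{\alpha-1}{\pi}(1-|z|^2)^{\alpha-2}\{dz\},
$$
where $\{dz\}$ is the Lebesgue measure. Its moments are
\begin{equation}
h_a:=\int_\DD |z|^{2a}\,d\mu(z)
=\frac{a!}{\alpha(\alpha+1)\dots(\alpha+a-1)}.
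\label{moments}
\end{equation}
The holomorphic functions in $L^2(\DD,\mu)$ form the space $H_\alpha$
of a projective highest weight representation of $\SL(2,\R)$.
Elements of $H_\alpha\otimes\ov H_\alpha$ are functions $f(z,\ov u)$
holomorphic in $z$ and $\ov u$. The algebra $sl_2\oplus sl_2$ acts by
the operators
$$
\partial_z,\quad z\partial_z+\tfrac\alpha2,\quad z^2\partial_z+\alpha z
$$
and the same operators in $\ov u$. The diagonal subalgebra is spanned by
$$
z\partial_z-\ov u\partial_{\ov u},\qquad
z^2\partial_z+\alpha z-\partial_{\ov u},\qquad
\ov u^2\partial_{\ov u}+\alpha\ov u-\partial_z,
$$
and a complement to it is spanned by
$$
M_0=z\partial_z+\ov u\partial_{\ov u}+\alpha,\quad
M_1=z^2\partial_z+\alpha z+\partial_{\ov u},\quad
M_{-1}=\ov u^2\partial_{\ov u}+\alpha\ov u+\partial_z.
$$
All these operators preserve the space $W$ of functions $f$ that extend
holomorphically to a neighborhood of the closed bidisk.

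\medskip

{\bf 2. Plancherel transform.}
Throughout the paper $\sigma:=\frac12+is$. For $x,y\in\DD$ set
$$
K(\phi,s;x,y)=
(1-xe^{i\phi})^{-\sigma}(1-ye^{-i\phi})^{-\sigma}(1-xy)^{\sigma-\alpha},
$$
with the principal branches of the powers. For $f\in W$ and a function
$g(x,y)$ holomorphic in $\DD\times\DD$ put
$$
(g,f):=\iint_{\DD\times\DD} g(\ov z,u)\,f(z,\ov u)\,d\mu(z)\,d\mu(u),
\qquad J_\alpha f(\phi,s):=(K,f).
$$
We understand the integral as the limit, as $\rho\to1$, of the integrals
over $|z|,|u|\le\rho$. This is the Lebesgue integral whenever the latter
exists. Our $J_\alpha$ differs from that of \cite{Ner} by a constant
factor, which does not affect Theorem 2.

The meaning of $J_\alpha$ is explained by the following classical result
(see \cite{Puk}, \cite{VGG}, \cite{Mol0}). It is not used below.

\smallskip

{\sc Theorem 1.} {\it Up to a constant factor, $J_\alpha$ extends to
a unitary operator from $H_\alpha\otimes\ov H_\alpha$ onto the space
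$L^2$ on $0\le\phi\le2\pi$, $s\ge0$ with the measure
$|\Gamma(\alpha-\frac12+is)|^2\,s\tanh(\pi s)\,ds\,d\phi$.
For each $s$, the diagonal subgroup acts in the variable $\phi$ by
a representation of the principal series.}

\medskip

{\bf 3. Continuation in $s$.}
Write $g=\sum g_{ab}x^ay^b$ and $f=\sum f_{ab}z^a\ov u^b$.

\smallskip

{\sc Lemma.} {\it Let $f\in W$. Then
\begin{equation}
(g,f)=\sum_{a,b\ge0} g_{ab}f_{ab}h_ah_b,
\label{series}
\end{equation}
and the series converges absolutely. The function $J_\alpha f$ is smooth
in $\phi$ and entire in $s$, and
$\partial_\phi^k J_\alpha f=(\partial_\phi^kK,f)$ for all $k$.}

\smallskip

{\sc Proof.} Choose $r<1$ such that $f$ is holomorphic near the closed
bidisk of radius $1/r$. The families $g_{ab}r^{a+b}$ and
$f_{ab}r^{-a-b}$ are absolutely summable, hence so is their product
$g_{ab}f_{ab}$. By orthogonality of monomials, the integral over
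$|z|,|u|\le\rho$ is the series (\ref{series}) with the moments of $\mu$
taken over the disk of radius $\rho$. These moments increase to
$h_a\le1$, and (\ref{series}) follows.

The series does not change if we multiply $g_{ab}$ by $r^{a+b}$ and
divide $f_{ab}$ by the same number. Therefore
$$
(g,f)=\iint_{\DD\times\DD}
g(r\ov z,ru)\,f(z/r,\ov u/r)\,d\mu(z)\,d\mu(u).
$$
For $g=K$, the integrand and all its derivatives in $\phi$ are entire
in $s$ and jointly continuous for $|z|,|u|\le1$. So we may differentiate
under the integral sign. \hfill$\square$

\medskip

{\bf 4. Images of the operators $M_n$.}
Denote $D=\frac{\partial}{i\partial\phi}$ and
$$
A=\frac{\sigma(\alpha+\sigma-1)}{2\sigma-1},\qquad
B=\frac{\alpha-\sigma}{(2\sigma-1)(\sigma-1)}.
$$
These two coefficients are the solution of the system
\begin{equation}
A+(\sigma-1)^2B=\alpha,\qquad A-\sigma(\sigma-1)B=\sigma,
\label{system}
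\end{equation}
and this is all that we shall use about them.

\smallskip

{\sc Theorem 2} (Neretin). {\it For $f\in W$ and $n=0,\pm1$ we have
$$
J_\alpha M_nf=Q_nJ_\alpha f,
$$
where
\begin{align}
Q_0F&=A\,F(\phi,s-i)+B\bigl((\sigma-1)^2-D^2\bigr)F(\phi,s+i),
\label{Q0}\\
Q_{\pm1}F&=e^{\pm i\phi}\Bigl[A\,F(\phi,s-i)
-B\,(D\pm\sigma)\bigl(D\pm(\sigma-1)\bigr)F(\phi,s+i)\Bigr].
\label{Q1}
\end{align}
The equality holds for all $s\in\C$; at $s=0$ and $s=-i/2$ the
singularities of the right-hand side are removable.}

\smallskip

{\sc Proof.} The left-hand side is entire in $s$, so we may assume
$s\ne0,-i/2$.

\smallskip

{\it Step 1. Passing to the kernel.}
By (\ref{moments}), $(a+\alpha)h_{a+1}=(a+1)h_a$. Hence, under the
pairing (\ref{series}), the operators
$\partial_z$, $z\partial_z$, $z^2\partial_z+\alpha z$ are transposed to
$x^2\partial_x+\alpha x$, $x\partial_x$, $\partial_x$ respectively. The
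same holds for $\ov u$ and $y$. Thus $(K,M_nf)=(N_nK,f)$, where
$$
N_0=x\partial_x+y\partial_y+\alpha,\quad
N_1=\partial_x+y^2\partial_y+\alpha y,\quad
N_{-1}=\partial_y+x^2\partial_x+\alpha x.
$$
By the Lemma, $Q_nJ_\alpha f=(Q_nK,f)$. It suffices to show that
$N_nK=Q_nK$.

\smallskip

{\it Step 2. Passing to the plane.}
Write $w\in\C\setminus0$ as $w=|w|e^{i\phi/2}$, and extend a function
$F(\phi,s)$ homogeneously by
$$
F(w,\sigma):=|w|^{-2\sigma}F(\phi,s).
$$
Let $T_\pm F(w,\sigma)=F(w,\sigma\pm1)$. On the circle $|w|=1$ this is
$F(\phi,s\mp i)$.

The function $T_-F$ is homogeneous of degree $2-2\sigma$. In polar
coordinates, the operators $w\partial_w$ and $\ov w\partial_{\ov w}$ act
on such functions as $1-\sigma+D$ and $1-\sigma-D$. Since
$w^2\partial_w^2=w\partial_w(w\partial_w-1)$, and likewise for $\ov w$,
formulas (\ref{Q0})--(\ref{Q1}) are the restrictions to $|w|=1$ of
$$
Q_0=Aw\ov w\,T_++B\partial_w\partial_{\ov w}T_-,\quad
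Q_1=Aw^2T_+-B\partial_{\ov w}^2T_-,\quad
Q_{-1}=A\ov w^2T_+-B\partial_w^2T_-.
$$
For a quadratic form $p(w,\ov w)=p_1w^2+p_0w\ov w+p_{-1}\ov w^2$ with
complex coefficients, put $Q(p)=\sum p_nQ_n$ and $N(p)=\sum p_nN_n$.
Then
\begin{align}
Q(p)&=A\,p(w,\ov w)\,T_++B\,p(i\partial_{\ov w},-i\partial_w)\,T_-,
\label{Qp}\\
N(p)&=p(1,x)\,\partial_x+p(y,1)\,\partial_y+\alpha(p_1y+p_0+p_{-1}x).
\label{Np}
\end{align}
The extended kernel is
$$
K=\delta^{\sigma-\alpha}(lm)^{-\sigma},\qquad\text{where}\quad
l=\ov w-xw,\quad m=w-y\ov w,\quad \delta=1-xy.
$$
The branch is again the principal one, since
$lm=|w|^2(1-xe^{i\phi})(1-ye^{-i\phi})$ is a product of factors with
positive real parts.

\smallskip

{\it Step 3. Choosing the basis.}
Fix a point $(x,y)$. We must show that $N(p)K=Q(p)K$ at this point, and
both sides are linear in $p$. As $\delta\ne0$, the linear forms $l$, $m$
are independent. So it is enough to take $p=lm$, $l^2$, $m^2$. The
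symmetry $x\leftrightarrow y$, $w\leftrightarrow\ov w$ exchanges the last
two cases, and we consider only the first two.

The substitution $(w,\ov w)\mapsto(i\partial_{\ov w},-i\partial_w)$ in
(\ref{Qp}) turns $l$ and $m$ into
$$
-i(\partial_w+x\partial_{\ov w})=-i\delta\,\partial_m,\qquad
i(\partial_{\ov w}+y\partial_w)=i\delta\,\partial_l;
$$
to check these equalities, apply them to $l$ and $m$. Since
$$
T_+K=\frac{\delta}{lm}\,K,\qquad
T_-K=\delta^{\sigma-\alpha-1}(lm)^{1-\sigma},
$$
differentiation of the monomial gives
\begin{equation}
Q(lm)K=\bigl[A+(\sigma-1)^2B\bigr]\,\delta K,\qquad
Q(l^2)K=\bigl[A-\sigma(\sigma-1)B\bigr]\,\delta\,\frac lm\,K.
\label{right}
\end{equation}

On the other side, $l$ vanishes at $(1,x)$ and $m$ vanishes at $(y,1)$.
So (\ref{Np}) gives $N(lm)=\alpha\delta$ and
$N(l^2)=\delta^2\partial_y-\alpha x\delta$ at our point. We have
$\partial_yK=\bigl((\alpha-\sigma)x/\delta+\sigma\ov w/m\bigr)K$ and
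$\delta\ov w-xm=l$, whence
\begin{equation}
N(lm)K=\alpha\,\delta K,\qquad
N(l^2)K=\sigma\,\delta\,\frac lm\,K.
\label{left}
\end{equation}
By (\ref{system}), the expressions (\ref{right}) and (\ref{left})
coincide. \hfill$\square$

\smallskip

{\sc Remark.} The formulas need not be known in advance. If one looks
for $Q(p)$ in the form (\ref{Qp}) with unknown $A$ and $B$, then Step 3
produces the system (\ref{system}). Its determinant is
$-(2\sigma-1)(\sigma-1)$, which accounts for the denominators in
Theorem 2.

\medskip

{\bf 5. Remarks on the printed formulas.}
To obtain the expanded form of Theorem 2 given in \cite{Ner}, substitute
$$
A=\frac{(\frac12+is)(\alpha-\frac12+is)}{2is},\qquad
B=-\frac{-\alpha+\frac12+is}{2is(-\frac12+is)},
$$
$$
(D\pm\sigma)\bigl(D\pm(\sigma-1)\bigr)
=-\partial_\phi^2\pm2is\,D+(\tfrac12+is)(-\tfrac12+is).
$$
The resulting $Q_0$ and $Q_1$ are exactly the operators printed there.
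The arXiv text of \cite{Ner} needs two corrections. Both can be seen on
the function $f=1$, since (\ref{series}) gives
$$
J_\alpha1=1,\qquad J_\alpha(\alpha z)=\sigma e^{i\phi},\qquad
J_\alpha(\alpha\ov u)=\sigma e^{-i\phi}.
$$

a) In the definitions of $M_{\pm1}$, the symbols $L_1^{(u)}$ and
$L_{-1}^{(u)}$ must be interchanged, which gives the operators of our
Section 1. Read literally, the definition yields
$M_11=\alpha(z+\ov u)$, whereas $Q_11=\sigma e^{i\phi}$.

b) The first term of $Q_{-1}$ must have the same sign as the first term
of $Q_1$. With the printed sign one gets
$Q_{-1}1=\sigma e^{-i\phi}(2\alpha-1)/(2\sigma-1)$ instead of
$J_\alpha M_{-1}1=\sigma e^{-i\phi}$.

\smallskip

Finally, our description of \cite{Mol1}--\cite{Mol3} relies on abstracts
and on the account in \cite{NerAfter}. We therefore claim no priority
for the expression (\ref{Qp}) itself.

\end{document}
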